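\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}

\begin{document}

\title{\bf False Discovery Rate Control For Data-Selected Regions: Overlapping Scans, Dependent Noise And A Mirror Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scan of a sequence or an image reports regions that are selected and tested with the same data. Mirror methods, such as the knockoff filter and PLIS, control the false discovery rate (FDR) using one null copy of the data, but they require a list of hypotheses with independent null signs. Overlapping regions and dependent noise both violate this requirement. For any family of regions and any monotone local scores, we prove that the number of false peaks preceding the $(j+1)$st disjoint detection in the null copy has binomial moments no larger than in fair coin tossing. The inequality is sharp and does not depend on the number, sizes or overlaps of the regions. It holds under pairwise exchangeability, for independent noise passed through unknown monotone filters, and for unknown attractive Markov fields of any strength. The resulting procedure controls the region-level FDR in finite samples. At offset $c$ it inflates the usual mirror estimate by a factor $1+O(\log c/c)$, and an inflation of order $1/c$ is necessary. For local scans and Gaussian autoregressions with rare null exceedances, it asymptotically matches an oracle threshold.
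\end{abstract}

\section{Introduction}

In many studies the discoveries are not individual measurements. A geneticist reports binding sites, an astronomer reports sources, and a neurologist reports episodes in a recording. Controlling the false discovery rate \citep{BH95} over individual sites says little about such a list, since one large true cluster can pay for many small false ones. The relevant error rate is the expected fraction of \emph{reported regions} that contain no signal. It is hard to control because the regions are chosen by the data, the candidates overlap, and the noise is often heterogeneous and dependent.

\subsection{Model-based and model-free methods for regions}

Model-based methods calculate how often noise produces a cluster. \citet{SZY} assume that the number of false clusters is approximately Poisson and independent of the number of true ones. \citet{CF} and \citet{SGA} use Gaussian random field theory, with approximate or asymptotic guarantees. \citet{PGVW} use the tail of the supremum of the null field.

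Other methods start from valid evidence for each member of a fixed collection. The regions may be specified in advance \citep{BHe,HJS}, or selected after $p$-values or e-values have been computed for the candidates \citep{KSB,GS,OKG}.

In practice a simpler device is common. One runs the detector on a control sample or on the negative image, and divides the number of control detections by the number of real ones \citep{MACS,SJF}. For a fixed list of hypotheses this device has an exact theory \citep{BC,LBSR}. The PLIS procedure of \citet{ZS} brings that theory to structured data. It allows asymmetric scores and needs one calibration observation per site. Its guarantee, however, concerns individual sites and exchangeable noise.

\subsection{Overlapping regions and dependent signs}\label{sec:toy}

Mirror arguments rest on the null signs being independent fair coins. Selected regions do not have this property, because swapping the data with its copy inside one region changes which regions are selected.

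The consequences can be severe. Let $X_1,\ldots,X_m$ be fair signs and let $\mathbf Y=-\mathbf X$ be the null copy. Suppose a detector reports the whole sequence as one region if the first entry is positive, and otherwise reports each positive site. With probability $1/2$ it finds about $m/2$ regions in $\mathbf X$ and one in $\mathbf Y$. The estimated FDR is then near zero, although every discovery is false.

Dependence is a second obstacle. \citet{XZ} shows that the mirror threshold can fail under positive dependence, and gives repairs that use quantitative information about the joint law of the signs. \citet[Section E.5]{ZS} study serially correlated noise by simulation, without a guarantee.

\subsection{A preview of the method and contributions}

We count differently on the two sides. In the data we count \emph{peaks}, the regions that score better than all their rivals. In the null copy we count the largest number of \emph{disjoint} significant regions. We call the resulting procedure the mirror scan.

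Our main result, Theorem \ref{thm:mirror}, shows that these two counts obey the binomial moment bounds of independent coin tossing. The family may be exponentially large, and there is no condition on region sizes, sparsity or signal strength. The same inequality covers Markov noise with unknown and arbitrarily strong positive dependence. Theorem \ref{thm:fdr} deduces finite-sample FDR control and simultaneous error bounds. To our knowledge, this is the first such guarantee for general data-selected regions that uses one null copy and no knowledge of the null distribution. Theorem \ref{thm:power} and Proposition \ref{prop:need} show that its asymptotic cost vanishes in standard scanning regimes, and that neither of its two corrections can be dropped.

\subsection{Organization}

Section \ref{sec:main} presents the models, the procedure and its guarantees. Section \ref{sec:further} treats power, necessity and related ideas. All proofs are in the appendices.

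\section{Region-Level Testing: Mirror Inference with Overlapping Scans}\label{sec:main}

\subsection{Three classes of noise models}

Let $\mathcal G$ be a set of $m$ sites, and let $\mathcal H_0\subset\mathcal G$ be the fixed, unknown set of null sites. We observe real-valued test data $\mathbf X=(X_i)_{i\in\mathcal G}$ and calibration data $\mathbf Y=(Y_i)_{i\in\mathcal G}$. We assume any one of the following models.

\medskip\noindent\textbf{Model 1 (pairwise exchangeability).} For each $i\in\mathcal H_0$, exchanging $X_i$ and $Y_i$ preserves the joint law of $(\mathbf X,\mathbf Y)$.

This includes independent noise with a different unknown distribution at every site. It also includes the PLIS scores, and knockoff statistics $\mathbf X$ with $\mathbf Y=-\mathbf X$.

\medskip\noindent\textbf{Model 2 (filtered noise).} Let $\xi=(\xi_k)$ be a finite vector of independent real variables, and let $\xi'$ be an independent copy. For known nonempty index sets $\mathcal N_i$ and unknown nondecreasing functions $g_i$,
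\[
\varepsilon_i=g_i(\xi_k:k\in\mathcal N_i),\qquad Y_i=g_i(\xi'_k:k\in\mathcal N_i).
\]
We have $X_i=\varepsilon_i$ for $i\in\mathcal H_0$, and the other $X_i$ are arbitrary. The vectors $\xi$ and $\xi'$ are not observed.

This includes noise smoothed by unknown nonnegative kernels of known range.

\medskip\noindent\textbf{Model 3 (attractive Markov noise).} Let $\mathcal E$ be a known set of edges on $\mathcal G$. The vectors $\varepsilon$ and $\mathbf Y$ are independent. Their common density, with respect to some $\sigma$-finite product measure, is proportional to
\[
\exp\Big\{\sum_{i}h_i(x_i)+\sum_{ij\in\mathcal E}h_{ij}(x_i,x_j)\Big\}.
\]
The functions $h_i$ and $h_{ij}$ are unknown. Each $h_{ij}$ is finite and supermodular:
\begin{equation}\label{eq:super}
h_{ij}(x,y)+h_{ij}(x',y')\ge h_{ij}(x,y')+h_{ij}(x',y)\quad\text{if }x\ge x',\ y\ge y'.
\end{equation}
We have $X_i=\varepsilon_i$ for $i\in\mathcal H_0$, and $X_i\ge\varepsilon_i$ otherwise.

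This includes Gaussian AR(1) noise with any nonnegative coefficient, Gaussian Markov fields with nonnegative partial correlations, and ferromagnetic Ising fields at any positive temperature. Neither stationarity nor mixing is assumed.

\subsection{Problem formulation and basic setup}

Let $\mathcal S$ be any family of nonempty subsets of $\mathcal G$, called regions. A region $S$ is \emph{null} if $S\subset\mathcal H_0$. Its \emph{support} is $S^*=S$ in Models 1 and 3, and $S^*=\bigcup_{i\in S}\mathcal N_i$ in Model 2. Two regions \emph{overlap} if their supports intersect, and are called \emph{disjoint} otherwise.

Each region has a test score and a calibration score,
\[
s_S^X=f_S(\mathbf X_S,\mathbf Y_S),\qquad s_S^Y=f_S(\mathbf Y_S,\mathbf X_S),
\]
with values in $\mathbb R\cup\{+\infty\}$. Small scores indicate signal. We require $f_S$ to be \emph{monotone}: nonincreasing in each coordinate of its first argument and nondecreasing in each coordinate of its second. It may ignore the second argument and may differ between regions. In Models 2 and 3 the functions $f_S$ are fixed. In Model 1 they may be learned in any way from the unordered pairs $\{X_i,Y_i\}$, $i\in\mathcal G$.

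Two distinct regions are \emph{rivals} if they overlap. In Model 3 they are also rivals if both meet the same $\mathcal E$-connected component of $\{i:X_i>Y_i\}$. Order the regions by increasing test score, breaking ties by a fixed order on $\mathcal S$. A \emph{peak} is a region with a finite test score that precedes all its rivals. For $t\in\mathbb R$, define
\begin{align*}
R(t)&=\#\{\text{peaks }S:s_S^X\le t\},\\
V(t)&=\#\{\text{null peaks }S:s_S^X\le t\},\\
N(t)&=\max\{k:\text{there are $k$ pairwise disjoint regions with }s_S^Y\le t\}.
\end{align*}
Reporting the peaks up to level $t$ gives the false discovery proportion $\mathrm{FDP}(t)=V(t)/\{R(t)\vee1\}$. The FDR of a threshold $\tau$ is $\EE[\mathrm{FDP}(\tau)]$.

\subsection{The mirror scan procedure}

Fix an integer offset $c\ge1$. Call $(a,y)$ \emph{admissible} if $a>0$, $1<y<2$ and $\rho:=y^{-a}/(2-y)<1$. Put
\begin{equation}\label{eq:kappa}
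\kappa_c=\inf_{(a,y)\text{ admissible}}\Big\{a+(2-y)^{c-1}\sum_{n\ge c}\frac{\rho^n}{n}\Big\},\qquad
Q(t)=\kappa_c\,\frac{c+N(t)}{R(t)\vee1}.
\end{equation}
The choices $(a,y)=(2,4/3)$, $(1.4,1.3)$ and $(1.12,1.1)$ give $\kappa_1<3.86$, $\kappa_{10}<1.48$ and $\kappa_{50}<1.14$.

\medskip\noindent\textbf{Algorithm 1 (mirror scan at level $\alpha$).}
\begin{enumerate}
\item Compute the scores and find the peaks.
\item Let $\tau$ be the largest peak score $t$ with $Q(t)\le\alpha$.
\item Report the peaks with $s_S^X\le\tau$. If no such $t$ exists, report nothing and set $\mathrm{FDP}(\tau)=0$.
\end{enumerate}

\subsection{Theory}

The three models enter the validity proofs only through the following representation. Its blocks and signs need not be observable.

\begin{property}[Sign representation]\label{property}
In each model, possibly after adding auxiliary randomness, there are a $\sigma$-field $\mathcal F$, an $\mathcal F$-measurable collection of disjoint blocks covering the supports of all null regions, and one sign $\sigma_B\in\{-1,1\}$ for each block $B$, such that:
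\begin{itemize}
\item[(a)] given $\mathcal F$, the signs are independent and uniform;
\item[(b)] for each null $S$, we have $s_S^X=\phi_S(\sigma)$ and $s_S^Y=\phi_S(-\sigma)$, where $\phi_S$ is an $\mathcal F$-measurable nonincreasing function of the signs of the blocks that meet $S^*$;
\item[(c)] two distinct null regions whose supports meet a common positive block are rivals.
\end{itemize}
\end{property}

Let $V_j$ be the number of null peaks $S$ with $N(s_S^X)\le j$. These are the false discoveries made before the calibration data produce $j+1$ disjoint detections.

\begin{thm}[Mirror inequality]\label{thm:mirror}
In each of Models 1--3, for every family $\mathcal S$, all monotone scores and every $\mathcal H_0$,
\begin{equation}\label{eq:mirror}
\EE\binom{V_j}{k}\le\binom{k+j}{k}\qquad\text{for all integers }k\ge1,\ j\ge0.
\end{equation}
None of these bounds can be lowered.
\end{thm}

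The right side is the $k$th binomial moment of the number of heads before the $(j+1)$st tail of a fair coin. In particular, $\EE V_j\le j+1$.

\begin{thm}[Error control]\label{thm:fdr}
Under the same conditions, the following hold.
\begin{itemize}
\item[(a)] $\displaystyle\EE\Big[\sup_t\frac{V(t)}{c+N(t)}\Big]\le\kappa_c$. Hence Algorithm 1 has FDR at most $\alpha$.
\item[(b)] For admissible $(a,y)$ and $b>0$,
\[
\PP\{V(t)\ge aN(t)+b\text{ for some }t\}\le\frac{y^{1-b}}{2-y-y^{-a}}.
\]
\item[(c)] $\kappa_c=1+O(\log c/c)$ as $c\to\infty$.
\end{itemize}
\end{thm}

Parts (a) and (b) remain true if $N(t)$ is replaced by any upper bound. This is useful because maximum packings can be hard to compute.

\subsection{Examples and conformal $q$-values}

\noindent\textbf{Example 1. Episodes in a time series.} Let $\mathcal S$ consist of all intervals, and take $f_S(x,y)=\mathrm{pen}(S)-\sum_{i\in S}\psi(x_i)$ with $\psi$ nondecreasing. A hidden Markov working model suggests its log likelihood ratio for $\psi$ and its transition costs for the penalty. The working model need not be correct, and in Model 1 it can be fitted to the symmetric baseline data of PLIS. In Models 1 and 3, $N(t)$ is found by choosing intervals greedily by their right endpoints. In Model 3 on a path, at most one reported interval meets any run on which $X_i>Y_i$.

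\medskip\noindent\textbf{Example 2. Clusters in an image.} In Model 1, let $\mathcal S$ consist of all connected sets in a graph. Take $f_S(x,y)=-\sum_{i\in S}(x_i-z)$ if $x_i>z$ throughout $S$, and $+\infty$ otherwise. The peaks are exactly the components of $\{X_i>z\}$, ranked by their mass above $z$. For $w>0$, $N(-w)$ is at most the sum of $\lfloor\mathrm{mass}/w\rfloor$ over the components of $\{Y_i>z\}$. Thus the exponentially large family never has to be listed.

\medskip
The conformal $q$-value of \citet{ZS} carries over to peaks. Let $q_S$ be the minimum of $Q(t)$ over peak scores $t\ge s_S^X$. Algorithm 1 reports exactly the peaks with $q_S\le\alpha$. By Theorem \ref{thm:fdr}(a), even a level $\hat\alpha>0$ chosen after seeing the data satisfies $\EE[\mathrm{FDP}/\hat\alpha]\le1$.

\section{Power, Necessity and Connections to Existing Works}\label{sec:further}

\subsection{Comparison with an oracle threshold}

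The packing count $N(t)$ can exceed the number of calibration peaks. The excess is negligible when null exceedances are rare, which is the regime behind the Poisson approximation of \citet{SZY}. Consider a sequence of problems indexed by $m$ and deterministic thresholds $t=t_m$, in either of two settings.

\medskip\noindent\textbf{Setting A (local scans).} Model 2 holds with $\xi$ indexed by a subset of $\mathbb Z^d$, where $d$ is fixed. Each $f_S$ ignores its second argument. Each support has sup-norm diameter less than an integer $\ell$, which may grow with $m$. Tile $\mathbb Z^d$ by cubes of side $\ell$, and assign each region to one cube that meets its support. Distances between cubes are sup-norm distances between their indices.

Let $p_C$ be the probability that some region assigned to cube $C$ has $s_S^Y\le t$. Call $C$ \emph{exposed} if a non-null region is assigned to a cube within distance 2 of $C$. Assume that
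\[
\max_Cp_C\to0,\qquad\sum_{C\text{ exposed}}p_C=o\Big(\sum_Cp_C\Big).
\]

\noindent\textbf{Setting B (autoregressive noise).} Model 3 holds on a path. The noise is stationary Gaussian AR(1) with standard normal margins and fixed coefficient $\eta\in[0,1)$. The regions are single sites with $f_{\{i\}}(x,y)=-x$. Assume $z:=-t\to\infty$ and $z^3|\mathcal G\setminus\mathcal H_0|=o(m)$.

\begin{thm}\label{thm:power}
In either setting, let $c\to\infty$ and suppose $R(t)/c\to\infty$ in probability. If $\PP\{\mathrm{FDP}(t)\le\alpha-\delta\}\to1$ for some $\delta>0$, then with probability tending to one Algorithm 1 reports every peak with score at most $t$.
\end{thm}

The comparison threshold may be chosen with full knowledge of the noise law and the signals. Algorithm 1 uses neither.

\subsection{Both corrections are necessary}

\begin{prop}\label{prop:need}
Fix $c\ge1$ and $\alpha\in(0,1)$.
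\begin{itemize}
\item[(a)] Replace $N(t)$ by the number of peaks up to level $t$ computed from the calibration scores, and replace $\kappa_c$ by any positive constant. The supremum of the FDR over Model 1 is then 1, even for families of intervals.
\item[(b)] Keep $N(t)$ and replace $\kappa_c$ by a constant $\kappa\ge2\alpha$. If the FDR is at most $\alpha$ throughout Model 1, then $\kappa\ge1+\gamma/c$, where $\gamma>0$ is an absolute constant.
\end{itemize}
\end{prop}

Thus the usual ratio of peak counts cannot be repaired in general by a constant or an offset. The order of $\kappa_c-1$ is optimal up to a factor $\log c$.

\subsection{Related ideas and scope}

In Model 1, take single sites as regions, with $f_{\{i\}}(x,y)=-x$ if $x>y$ and $+\infty$ otherwise. Then $R$ and $N$ are the two counts used by the knockoff filter and PLIS. For that case \citet{JS} obtained the negative binomial bound on $V_j$. \citet{KS} and \citet{KR} bounded the supremum of the mirror ratio, and Theorem \ref{thm:fdr} follows their strategy of uniform control. Their random walk structure is unavailable here, and Theorem \ref{thm:mirror} replaces it.

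Counting clumps by local maxima is standard in Poisson approximation \citep{AGG}. Fixing the coordinates of a witness and applying the inequality of \citet{Harris} to the rest is the device of \citet{BS}. Our proof applies that inequality twice, on either side of a reflection of the remaining signs. The sign representation for Model 3 is the cluster swapping construction of \citet{Sheffield}, based on the coupling of \citet{ES}.

Our guarantee concerns whether a reported region contains signal. It does not certify every site in the region. Model 3 does not cover negative interactions or an autoregression observed with added white noise. Finally, if $\{X_i>Y_i\}$ has a giant component, the procedure remains valid in Model 3 but may have few peaks to report.

\appendix

\section{Proofs For Results in Section 2}

\subsection{Justification of Property \ref{property}}

Throughout, the sign of zero is decided by an independent fair coin.

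\emph{Model 1.} Let $\mathcal F$ be generated by all the unordered pairs $\{X_i,Y_i\}$. The blocks are the single null sites, and $\sigma_i=\mathrm{sign}(X_i-Y_i)$. A swap at a null site preserves the law and the unordered pairs and reverses one sign, which gives (a). Changing $\sigma_i$ from $-1$ to $1$ weakly raises $X_i$ and lowers $Y_i$. Reversing all the signs in $S$ exchanges the arguments of $f_S$. These two facts give (b). Regions that share a single-site block overlap, which gives (c).

\emph{Model 2.} Use the same argument with the pairs $\{\xi_k,\xi'_k\}$, single-index blocks and $\sigma_k=\mathrm{sign}(\xi_k-\xi'_k)$. Part (b) holds because each $g_i$ is nondecreasing.

\emph{Model 3.} Put $x_i^+=\varepsilon_i\vee Y_i$, $x_i^-=\varepsilon_i\wedge Y_i$ and $\sigma_i=\mathrm{sign}(\varepsilon_i-Y_i)$ for all $i\in\mathcal G$. The reference measure of $(\varepsilon,\mathbf Y)$ and the single-site terms of its density are invariant under every swap. So, given $(x^+,x^-)$, the law of $\sigma$ is proportional to $\prod_{ij\in\mathcal E}\exp(K_{ij}\II\{\sigma_i=\sigma_j\})$, where
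\[
K_{ij}=h_{ij}(x_i^+,x_j^+)+h_{ij}(x_i^-,x_j^-)-h_{ij}(x_i^+,x_j^-)-h_{ij}(x_i^-,x_j^+).
\]
By \eqref{eq:super}, $K_{ij}\ge0$. Also $K_{ij}=0$ if $\varepsilon$ and $\mathbf Y$ are tied at either endpoint.

Given all these variables, open each edge independently with probability $(1-e^{-K_{ij}})\II\{\sigma_i=\sigma_j\}$. The joint weight of $\sigma$ and the open edge set $\omega$ is then
\[
\prod_{ij\in\omega}(e^{K_{ij}}-1)\,\II\{\sigma_i=\sigma_j\}.
\]
Let $\mathcal F$ be generated by $(x^+,x^-,\omega)$, and let the blocks be the components of $(\mathcal G,\omega)$. The display shows that, given $\mathcal F$, $\sigma$ is uniform among sign vectors that are constant on blocks. This is (a). Part (b) follows as in Model 1, since $X_i=\varepsilon_i$ on a null region.

A positive block with at least two sites is connected and contains no tie. On it, $X_i\ge\varepsilon_i>Y_i$, so it lies in one component of $\{X_i>Y_i\}$. Regions that share a single-site block overlap. This proves (c). \qed

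\subsection{Proof of Theorem \ref{thm:mirror}}

We use the inequality of \citet{Harris}. For independent signs, two decreasing events are nonnegatively correlated, while a decreasing event and an increasing event are nonpositively correlated. All probabilities below are conditional on $\mathcal F$.

\subsubsection{Latent peaks}

For a sign vector $\sigma$, call two null regions \emph{linked} if they overlap or if their supports meet a common positive block. Order the null regions by $\phi_S(\sigma)$, with the fixed rule for ties. Let $\mathcal P(\sigma)$ be the set of null regions that have finite $\phi_S(\sigma)$ and precede every other null region linked to them.

Distinct members of $\mathcal P(\sigma)$ are not linked, and in particular they are disjoint. By Property \ref{property}(c), distinct linked regions are rivals. Hence every null peak belongs to $\mathcal P(\sigma)$.

\subsubsection{The reflection argument}

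Fix a set $M$ of $k$ null regions. Let $U$ be the set of blocks that meet the support of a member of $M$. Write $\sigma=(u,v)$, where $u$ lists the signs on $U$, and condition on $u$. This fixes $t=\max_{S\in M}\phi_S(\sigma)$, which we may assume is finite, since otherwise $M$ cannot consist of peaks.

It also fixes which null regions are linked to each member of $M$, because a linking block must lie in $U$. Let $\mathcal S'$ be the family of null regions linked to no member of $M$. Let $n(v)$ be the largest number of pairwise disjoint $S\in\mathcal S'$ with $\phi_S(u,v)\le t$. Define
\[
A=\{v:M\subset\mathcal P(u,v)\},\qquad D=\{v:n(v)\le j\}.
\]
Lowering $v$ leaves the scores of $M$ unchanged and can only raise the other scores. So $A$ and $D$ are both decreasing.

If $S\in\mathcal S'$, every block of $U$ that meets $S^*$ is negative, since otherwise $S$ would be linked to a member of $M$. Monotonicity therefore gives
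\[
s_S^Y=\phi_S(-u,-v)\le\phi_S(u,-v),
\]
and so $N(t)\ge n(-v)$. Let $E_M$ be the event that every $S\in M$ is a peak with $N(s_S^X)\le j$. We have shown that $E_M$ implies $v\in A$ and $-v\in D$.

The event $\{-v\in D\}$ is increasing, and $-v$ has the same law as $v$. Two applications of the Harris inequality give
\begin{equation}\label{eq:reflect}
\begin{split}
\PP(E_M\mid u)&\le\PP(v\in A,\,-v\in D)\le\PP(v\in A)\,\PP(-v\in D)\\
&=\PP(v\in A)\,\PP(v\in D)\le\PP(v\in A\cap D).
\end{split}
\end{equation}

\subsubsection{Counting and sharpness}

Suppose $v\in A\cap D$. The members of $\mathcal P(u,v)\setminus M$ belong to $\mathcal S'$ and are pairwise disjoint. Hence at most $j$ of them have score at most $t$. It follows that $M\subset\mathcal P_{k+j}(u,v)$, the set of the first $k+j$ members of $\mathcal P(u,v)$, or all of them if there are fewer.

Average \eqref{eq:reflect} over $u$ and sum over $M$ to obtain
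\[
\EE\binom{V_j}{k}=\sum_{|M|=k}\PP(E_M)\le\sum_{|M|=k}\PP\{M\subset\mathcal P_{k+j}(\sigma)\}\le\binom{k+j}{k}.
\]
Averaging over $\mathcal F$ proves \eqref{eq:mirror}.

For sharpness, let $X_i=\pm1/i$ with independent fair signs, let $\mathbf Y=-\mathbf X$, and let all sites be null. Score the single site $i$ by $-x_i$ if $x_i>0$, and by $+\infty$ otherwise. As $m\to\infty$, $V_j$ increases to the number of heads before the $(j+1)$st tail. Its generating function is $(2-y)^{-(j+1)}$, whose expansion in powers of $y-1$ has coefficients $\binom{k+j}{k}$. \qed

\subsection{Proof of Theorem \ref{thm:fdr}}

List the null peaks in order, and let $J_k$ be the value of $N$ at the score of the $k$th one. Then $J_1\le J_2\le\cdots$ and $V_j=\#\{k:J_k\le j\}$. Sums over $k$ run over the null peaks.

\begin{lemma}\label{lem:gen}
Let $1<y<2$, and let $w(0)\ge w(1)\ge\cdots$ tend to zero. Then
\[
\EE\sum_ky^{k-1}w(J_k)\le\sum_{j\ge0}(2-y)^{-(j+1)}w(j).
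\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:mirror}, $\EE y^{V_j}=\sum_{l\ge0}(y-1)^l\,\EE\binom{V_j}{l}\le(2-y)^{-(j+1)}$. Therefore
\[
\EE\sum_ky^{k-1}\II\{J_k\le j\}=\frac{\EE y^{V_j}-1}{y-1}\le\sum_{l=0}^j(2-y)^{-(l+1)}.
\]
Multiply by $w(j)-w(j+1)$ and sum over $j$.
\end{proof}

(a) Fix an admissible $(a,y)$. For $b\ge0$ and an integer $K\ge1$, telescoping gives $(K-b)_+=\sum_{k=1}^K\min\{1,(k-b)_+\}$. Also $\min\{1,x_+\}\le y^{x-1}$ for every real $x$, because $x\le e^{x-1}\le y^{x-1}$ on $[0,1]$.

If $V(t)=K\ge1$, then $N(t)\ge J_k$ for every $k\le K$. Taking $b=a\{c+N(t)\}$ yields
\[
\frac{V(t)}{c+N(t)}-a\le\sum_{k=1}^K\frac{\min\{1,(k-a(c+J_k))_+\}}{c+J_k}\le\sum_ky^{k-1}\frac{y^{-a(c+J_k)}}{c+J_k}.
\]
The last bound does not depend on $t$, and it also holds when $V(t)=0$. By Lemma \ref{lem:gen}, its expectation is at most $(2-y)^{c-1}\sum_{n\ge c}\rho^n/n$. Taking the infimum over $(a,y)$ proves the first assertion. Whenever Algorithm 1 reports a peak, $Q(\tau)\le\alpha$, so
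\[
\mathrm{FDP}(\tau)\le\frac{\alpha}{\kappa_c}\cdot\frac{V(\tau)}{c+N(\tau)}.
\]
The FDR bound follows.

(b) If $V(t)=k\ge aN(t)+b$, then $k\ge1$ and $y^{k-1-aJ_k}\ge y^{b-1}$. Lemma \ref{lem:gen} gives $\EE\sum_ky^{k-1-aJ_k}\le(2-y-y^{-a})^{-1}$. Apply Markov's inequality.

(c) Admissibility forces $a>1$, so $\kappa_c\ge1$. Take $h=2\log c/c$, $y=1+h$ and $a=1+2h$. Then
\[
\log\rho=-\log(1-h^2)-2h\log(1+h)=-h^2+O(h^3),
\]
so the pair is admissible for large $c$. The series in \eqref{eq:kappa} is at most $-\log(1-\rho)=O(\log c)$, and $(1-h)^{c-1}=O(c^{-2})$. Hence $\kappa_c\le1+4\log c/c+O(\log c/c^2)$. \qed

\section{Proofs For Results in Section 3}

\subsection{Proof of Theorem \ref{thm:power}}

Write $N,V,R$ for the counts at $t$. In each setting we find a deterministic $\lambda=\lambda_m$ and a constant $\gamma_0>0$ such that
\begin{equation}\label{eq:approx}
N\le V+o_P(\lambda)+O_P(\sqrt\lambda),\qquad V\ge\gamma_0\lambda-o_P(\lambda)-O_P(\sqrt\lambda).
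\end{equation}
These bounds imply $N\le V+o_P(R)$. Along subsequences with $\lambda$ bounded, this holds because $R\to\infty$. Along subsequences with $\lambda\to\infty$, it holds because $R\ge V\ge\gamma_0\lambda/2$ with probability tending to one.

Since $\kappa_c\to1$ and $c/R\to0$, we get $\PP\{Q(t)\le\alpha\}\to1$. The largest peak score $t'\le t$ satisfies $Q(t')\le Q(t)$, which proves the theorem. It remains to establish \eqref{eq:approx}.

\subsubsection{Setting A}

Put $\lambda=\sum_Cp_C$, and call $S$ \emph{significant} if $s_S^Y\le t$. This event is increasing in the independent variables $\xi'$ and depends only on those in $S^*$. We use the BK inequality \citep{BK} in the following form; see \citet{AGH} for real-valued variables and several events. If a subfamily contains a significant region with probability at most $p$, then it contains $k$ disjoint significant regions with probability at most $p^k$.

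Let $T(\mathbf Y)$ count the peaks up to level $t$ when the scan is applied to $\mathbf Y$, and let $T_C(\mathbf Y)$ count those assigned to $C$. Peaks are disjoint, so BK gives $\EE T_C^2=O(p_C)$. Overlapping regions are assigned to cubes within distance 2. Hence $T_C$ depends only on the variables in cubes within distance 3 of $C$, and
\[
\mathrm{Var}\,T(\mathbf Y)\le13^d\sum_C\EE T_C^2=O(\lambda).
\]

Next we compare $N$ with $T(\mathbf Y)$. Let $N_C$ be the largest number of disjoint significant regions assigned to cubes within distance 4 of $C$. Let $\bar p_C$ be the sum of $p_{C'}$ over these cubes. Form the overlap graph on the significant regions, and fix a maximum disjoint collection of them.

The first region of each component is a peak. So at most $T(\mathbf Y)$ members of the collection are the only member in their component. Any other member $S$ has a vertex at graph distance exactly 2. That vertex is disjoint from $S$, so $N_C\ge2$ for the cube $C$ to which $S$ is assigned. Consequently
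\[
0\le N-T(\mathbf Y)\le\sum_CN_C\II\{N_C\ge2\}.
\]
By BK, the right side has expectation $O(\sum_C\bar p_C^2)=o(\lambda)$. Regions assigned to distinct cubes whose indices are congruent modulo 3 are disjoint, so $\EE N\ge3^{-d}\lambda$. Therefore $\EE T(\mathbf Y)\ge\{3^{-d}-o(1)\}\lambda$.

Finally, $T(\varepsilon)$ has the same law as $T(\mathbf Y)$. If a region is assigned to an unexposed cube, then it and all its rivals are null. Thus
\[
V\ge T(\varepsilon)-\sum_{C\text{ exposed}}T_C(\varepsilon)=T(\varepsilon)-o_P(\lambda).
\]
Chebyshev's inequality for $T(\varepsilon)$ and $T(\mathbf Y)$ now gives \eqref{eq:approx}.

\subsubsection{Setting B}

Put $p=\PP(\varepsilon_1\ge z)$ and $\lambda=mp$. The transition operator $\mathsf T$ of the chain is self-adjoint on the Gaussian $L^2$ space, with the Hermite polynomials as eigenfunctions and eigenvalues $1,\eta,\eta^2,\ldots$. Hence both $N=\#\{i:Y_i\ge z\}$ and $N'=\#\{i:\varepsilon_i\ge z\}$ have mean $\lambda$ and variance at most $\lambda(1+\eta)/(1-\eta)$.

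Let $L=\lceil z^3\rceil$. A site $i$ with $\varepsilon_i\ge z$ is a null peak unless one of the following occurs:
\begin{itemize}
\item[(i)] a non-null site lies within distance $L$ of $i$;
\item[(ii)] another site $i'$ within distance $L$ has $\varepsilon_{i'}\ge z$;
\item[(iii)] $\varepsilon-\mathbf Y$ is positive on the $L$ sites immediately to the left of $i$, or on the $L$ sites immediately to its right.
\end{itemize}
The expected number of sites lost to (i) is at most $(2L+1)|\mathcal G\setminus\mathcal H_0|p=o(\lambda)$. For (ii), the Gaussian tail of $\varepsilon_i+\varepsilon_{i'}$ gives the bound $2Lme^{-z^2/(1+\eta)}$, which is $o(\lambda)$ because $\eta<1$.

For (iii), note that $(\varepsilon-\mathbf Y)/\sqrt2$ is the same Markov chain. If $g$ vanishes on the negative half-line, then
\[
0\le\langle g,\mathsf Tg\rangle\le\eta\|g\|^2+(1-\eta)\langle g,1\rangle^2\le\tfrac{1+\eta}{2}\|g\|^2.
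\]
So the compression of $\mathsf T$ to the positive half-line has norm at most $(1+\eta)/2$. The probability of $L$ consecutive positive values is therefore at most $\{(1+\eta)/2\}^{L-1}=o(p)$. We conclude that $V\ge N'-o_P(\lambda)$, and \eqref{eq:approx} follows. \qed

\subsection{Proof of Proposition \ref{prop:need}}

In both constructions the null $X_i$ are independent fair signs, the non-null $X_i$ equal 1, and $\mathbf Y=-\mathbf X$. Each region has a \emph{level} and one \emph{trigger} site. Its score equals its level if the value at the trigger is 1, and is $+\infty$ otherwise. These scores are monotone, and Model 1 holds.

(a) Let all sites be null, and divide them into consecutive intervals $I_1,\ldots,I_L$ of lengths $n_1,\ldots,n_L\ge2$. The region $I_l$ has level $2l-1$ and is triggered by its first site. Each single site in $I_l$ is a region of level $2l$.

Suppose the first site of $I_l$ is negative. The test data then have $\mathrm{Bin}(n_l-1,1/2)$ peaks of level $2l$. The calibration data have only one peak in $I_l$, and so at most $1+n_1+\cdots+n_{l-1}$ peaks up to level $2l$. If the $n_l$ grow fast enough, the threshold $2l$ passes with conditional probability arbitrarily close to one. The supremum of the FDR is thus at least $1-2^{-L}$ for every $L$.

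(b) Put $\beta=\alpha/\kappa\le1/2$, so that a threshold passes when $c+N(t)\le\beta R(t)$. Let $n=4c^2$, $v=2c^2+c$ and $r=\lceil2c^2/\beta\rceil-v\ge0$. For large $n'$, let $L=\lfloor(n')^{2/3}\rfloor$ and
\[
r'=\Big\lfloor\frac{n'}{2\beta}-\frac{n'}{2}-\Big(n-v+\frac12\Big)L\Big\rfloor .
\]
The regions of level 1 are $r$ non-null single sites and $n$ disjoint null regions, each made of a trigger and $L$ passive sites. The regions of level 2 are $r'$ further non-null single sites, $n'$ further null single sites, and one two-site region for each passive site. This last region joins the passive site to a new non-null trigger. It is a peak exactly when the null region containing the passive site has a negative trigger.

Let $Z\sim\mathrm{Bin}(n,1/2)$ and $Z'\sim\mathrm{Bin}(n',1/2)$ count the positive null triggers at the two levels. Then
\begin{align*}
R(1)&=r+Z,& R(2)&=r+Z+(n-Z)L+r'+Z',\\
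N(1)&=n-Z,& N(2)&=n-Z+n'-Z'.
\end{align*}
As $n'\to\infty$,
\[
\beta R(2)-N(2)-c=\beta\big(v-Z-\tfrac12\big)L+O_P(\sqrt{n'}).
\]
So, with probability tending to one, level 2 passes exactly when $Z<v$. In that case the FDP tends to $\beta$. If $Z\ge v$, then $c+N(1)\le2c^2\le\beta R(1)$, so level 1 passes, and
\[
\mathrm{FDP}(1)=\frac{Z}{r+Z}\ge\frac{v}{r+v}\ge\beta\,\frac{2c^2+c}{2c^2+1/2}\ge\beta\Big(1+\frac1{5c}\Big).
\]
The limiting FDR is therefore at least $\beta\{1+\PP(Z\ge v)/(5c)\}$. The probability $\PP(Z\ge v)$ is positive for every $c$, and by the central limit theorem it tends to $1-\Phi(1)$. Taking $\gamma=\inf_c\PP(Z\ge v)/5>0$ completes the proof. \qed

\end{document}
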